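\documentclass[11pt, reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Quartic oscillators in several variables:\\
Analytic continuation and divergence of Pad\'e approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ground state energy of the one-dimensional quartic oscillator is holomorphic in the cut plane of the coupling constant, and the diagonal Pad\'e approximants of its divergent perturbation series converge to it. This was shown by Loeffel, Martin, Simon and Wightman in 1969. We prove that neither statement extends to general quartic oscillators in several variables. For every positive quartic form which is not convex, there is a harmonic part such that the energy has no continuation to the cut plane; this happens already in two variables. Moreover, in every dimension $d\ge3$ there are quartic oscillators whose diagonal Pad\'e approximants are unbounded at every positive rational coupling. The same holds simultaneously for all sequences $[N+j/N]$ with $j\ge0$. The perturbation series of these oscillators are Borel summable, but they are not Pad\'e summable on any interval.
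\end{abstract}

\section{Introduction}

In 1969, Loeffel, Martin, Simon and Wightman \cite{LMSW} proved that the energy levels of the quartic oscillator on the line can be recovered from their divergent perturbation series by Pad\'e approximation. Their argument follows the zeros of solutions of an ordinary differential equation, and it leaves open what happens for several degrees of freedom. Shortly afterwards, Graffi, Grecchi and Simon \cite{GGS} showed that Borel's method sums the series in every dimension; see \cite{S1} and the survey \cite{S2} for both methods. In this paper we answer the question for Pad\'e approximants in the negative.

Let us first describe the situation on the line. For $g\ge0$, let $E_*(g)$ be the lowest eigenvalue of $-d^2/dx^2+x^2+gx^4$. Its Rayleigh--Schr\"odinger series
\begin{equation}\label{BW}
E_*(g)\sim 1+\frac34\,g-\frac{21}{16}\,g^2+\frac{333}{64}\,g^3-\cdots
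\end{equation}
diverges for all $g\neq0$ \cite{BW}. By \cite{LMSW}, the function $E_*$ continues holomorphically to the cut plane $\C\setminus(-\infty,0]$. It follows that the coefficients in \eqref{BW} are, up to sign, the moments of a positive measure on $[0,\infty)$, and Stieltjes' theory gives the convergence of the approximants $[N+j/N]$ to $E_*$ for each $j\ge0$. If $x^4$ is replaced by $x^8$ or a higher even power, the moment problem is indeterminate and the method breaks down \cite{GG}. That failure is due to the fast growth of the coefficients, and it cannot occur for quartic potentials.

In $d$ variables one considers
\begin{equation}\label{H}
H(g)=-\sum_{i,l=1}^d A_{il}\,\partial_i\partial_l+\sum_{i,l=1}^d B_{il}\,x_ix_l+gV(x)
\end{equation}
on $L^2(\R^d)$. Here $A,B$ are real positive definite matrices, and $V$ is a homogeneous polynomial of degree four with $V(x)>0$ for $x\ne0$. We call $H$ a \emph{quartic oscillator} and denote its ground state energy by $E(g)$. Models of this kind go back at least to \cite{S1} and to Banks, Bender and Wu \cite{BBW}. Their perturbation coefficients obey the same factorial bound as for $d=1$. Hence the Pad\'e approximants converge whenever $E$ continues to the cut plane.

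We first show that this continuation need not exist. If $V$ is not convex, then for suitable $A$ and $B$ the function $E$ does not even have a meromorphic continuation to the upper half-plane (Theorem \ref{nonconvex}). This is rather elementary, and it says nothing yet about the physical values $g>0$, since Pad\'e approximants often converge without any positivity.

Our main result, Theorem \ref{main}, concerns these values. We add to such an oscillator an independent one-dimensional quartic oscillator, which carries two parameters. For a dense $G_\delta$-set of parameters in an open quadrant, every sequence $[N+j/N]$, $j\ge0$, turns out to be unbounded at every rational $g>0$. For instance, there are positive constants $A_i,B_i$ such that this happens for
\begin{equation}\label{three}
\sum_{i=1}^3\bigl(-A_i\,\partial_i^2+B_i\,x_i^2\bigr)+g\,\bigl(x_1^4-x_1^2x_2^2+x_2^4+x_3^4\bigr).
\end{equation}

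Divergence caused by spurious poles is well known for functions which are built for the purpose, and for certain algebraic functions; see Wallin \cite{W} and Stahl \cite{St}. Baire's theorem was applied to such questions in spaces of analytic functions by Borwein \cite{Bo}. In our case only two real parameters are available, and the singularities of $E$ are unknown. We therefore count the negative eigenvalues of the Hankel matrices whose determinants are the Pad\'e denominators. If the approximants stay bounded on a small disc of parameters, then this number is essentially constant on the disc. On the other hand, we show that a small change of the parameters lowers it at least as much as discarding a fixed fraction of the rows and columns. So it must be bounded in $N$, and this forces a meromorphic continuation of $E$. The last step rests on an idea from the indefinite moment problem of Krein and Langer \cite{KL}.

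Section 2 provides the facts about quartic oscillators which we need. Section 3 deals with Hankel forms and Pad\'e approximants of general sequences. Non-convex potentials are treated in Section 4, and the divergence theorem is proved in Section 5.

\section{Quartic oscillators}

Throughout, $\C_+$ is the open upper half-plane, and $C$ denotes positive constants which may change from line to line. An asymptotic expansion is called a \emph{Gevrey expansion} if the remainder after $n$ terms is bounded by $C^{n+1}n!$ times the modulus of the first omitted power of the variable. Sums and products of functions with Gevrey expansions again have such expansions. So do quotients, close enough to the point of expansion, if the denominator has a non-zero constant term; see \cite{Ba}.

\subsection{The perturbation series}

For $|\arg g|<\pi$, the operator $H(g)$ is defined by its quadratic form, which is closed and sectorial after multiplication by $e^{-i\arg g/2}$. The inverse $H(g)^{-1}$ is compact and depends holomorphically on $g$; see \cite[Ch.~VI, VII]{K}. We write the Rayleigh--Schr\"odinger series as
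\begin{equation}\label{series}
E(g)\sim E(0)+\sum_{k\ge0}(-1)^k a_k\,g^{k+1}
\end{equation}
and call $a=(a_k)_{k\ge0}$ the \emph{coefficient sequence} of $H$. The next theorem is due to Simon \cite{S1} and Graffi, Grecchi and Simon \cite{GGS}. We recall the proof, because we need a sector which contains both sides of the cut.

\begin{theorem}\label{gevrey}
For some $r>0$, the function $E$ continues holomorphically to the region $0<|g|<r$, $|\arg g|<9\pi/8$ on the Riemann surface of the logarithm, and \eqref{series} is a Gevrey expansion there.
\end{theorem}

\begin{proof}
After a linear substitution, $H(0)=T+U$ with $T=-\sum\omega_i\partial_i^2$ and $U=\sum\omega_ix_i^2$. Put
\[
K_0=e^{2i\vartheta}T+e^{-2i\vartheta}U,\qquad K=K_0+\gamma V,\qquad \gamma=ge^{-4i\vartheta},
\]
with $\vartheta$ near $\frac18\arg g$. These operators depend holomorphically on $(\vartheta,g)$, and an imaginary shift of $\vartheta$ is a unitary dilation. Their eigenvalues and multiplicities are therefore locally independent of $\vartheta$.

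Now let $\vartheta=\frac18\arg g$. The real part of the form of $e^{-i\vartheta}K$ is at least $\cos(27\pi/64)\,(H(0)+|g|V)$. Hence $\|V^{1/2}(K^*)^{-1}\|\le C|g|^{-1/2}$. As $V^{1/2}\le C|x|^2$, the operator $V^{1/2}K_0^{-1}$ is bounded, and the resolvent identity gives $\|K^{-1}-K_0^{-1}\|\le C|g|^{1/2}$. For small $|g|$, the operator $K$ thus has exactly one eigenvalue inside a fixed small circle $\Gamma$ around $E(0)$, and its resolvent is uniformly bounded on $\Gamma$. This eigenvalue continues $E$. If $P$ is its Riesz projection and $\psi(x)=\exp(-e^{-2i\vartheta}|x|^2/2)$, then
\[
E(g)-E(0)=\gamma\int\psi\,VP\psi\,dx\Big/\int\psi\,P\psi\,dx .
\]
We expand $(K-z)^{-1}\psi$ in powers of $\gamma$. It then suffices to show that $\|(V(K_0-z)^{-1})^n\psi\|\le C^{n+1}n!$ for $z\in\Gamma$. On the span of the Hermite functions of degree at most $m$, the operator $V(H(0)-z)^{-1}$ has norm at most $C(m+1)$ and raises the degree by at most $4$. The substitution $x\mapsto e^{-i\vartheta}x$ has norm at most $C^{m+1}$ on this span. These two facts give the bound.
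\end{proof}

The following observation is the standard link with the moment problem; compare \cite{S1}.

\begin{lemma}\label{pick}
If $E$ has a meromorphic continuation to $\C_+$, then $a$ is the moment sequence of a positive measure on $\R$. In particular, $a_2\ge0$.
\end{lemma}

\begin{proof}
The operator $1-E(g)H(g)^{-1}$ fails to be invertible on an open subset of $\C_+$. By the analytic Fredholm theorem, it is not invertible at any $g\in\C_+$ which is not a pole. So $E(g)$ is an eigenvalue of $H(g)$, and a normalized eigenfunction $\psi$ satisfies $\im E(g)=\im g\int V|\psi|^2dx>0$. This excludes poles. The function $z\mapsto E(-1/z)-E(0)$ therefore maps $\C_+$ holomorphically into $\C_+$, and it has the expansion $-\sum a_kz^{-k-1}$ at infinity. The theorem of Hamburger and Nevanlinna \cite[Theorem 3.2.1]{A} now applies.
\end{proof}

\subsection{One degree of freedom}

Let $b=(b_k)$ be the coefficient sequence of $E_*$. By scaling,
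\begin{equation}\label{scaling}
E_*(g)=g^{1/3}F(g^{-2/3}),
\end{equation}
where $F(\zeta)$ is the lowest eigenvalue of $-d^2/dy^2+\zeta y^2+y^4$. The function $F$ is holomorphic near $0$, and $F(0)>0$. We use three known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item[\rm(a)] {\rm(\cite{LMSW}, \cite{S1})} $E_*$ is holomorphic on $\C\setminus(-\infty,0]$, and there is a positive measure $\mu$ on $[0,\infty)$ with moments $b_k$ such that $E_*(g)=1+g\int(1+gt)^{-1}d\mu(t)$.
\item[\rm(b)] {\rm(\cite{EG})} The only singularities of the analytic continuation of $F$ over $\C$ are algebraic branch points, at which $F$ stays finite.
\item[\rm(c)] {\rm(\cite{HS})} The quotient $\im E_*(-1/t+i0)\big/\bigl(t^{1/2}e^{-2t/3}\bigr)$ has a finite positive limit as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{density}
We have $d\mu=\rho(t)\,dt$ with
\[
\rho(t)=t^{-1/3}(1+t)^{5/6}e^{-2t/3}\,h(t),
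\]
where $h$ is continuous and strictly positive on the compact interval $[0,\infty]$. Moreover,
\begin{equation}\label{ratio}
\limsup_{\sigma\downarrow1}\ \sup_{t>0}\ \frac{\rho(\sigma t)}{\rho(t)}\le1 .
\end{equation}
\end{corollary}

\begin{proof}
By (b), $E_*$ is continuous up to the upper side of the negative axis, and by \eqref{scaling}, $\mu(\{0\})=0$. Stieltjes inversion shows that $\mu$ has the continuous density $\rho(t)=\pi^{-1}\im E_*(-1/t+i0)$. The behaviour of $h$ at $0$ and at $\infty$ follows from \eqref{scaling} and (c).

Suppose that $E_*(g)$ is real for some $g$ with $\arg g=\pi$. Let $\psi$ be the eigenfunction belonging to $F(g^{-2/3})$; it is entire, and it is even or odd. The function $\psi(g^{1/6}x)$ solves $-\varphi''+(x^2+gx^4)\varphi=E_*(g)\varphi$. This equation has real coefficients, so by parity $\psi(g^{1/6}x)$ is a multiple of a real solution. It decays along the ray $\arg x=-\pi/6$, and hence also along $\arg x=\pi/6$. Thus $\psi$ decays in two adjacent Stokes sectors, which is impossible \cite{Si}. This proves $\rho>0$.

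Finally, $\log h$ is uniformly continuous as a function of $\log t$, and $w=\rho/h$ satisfies $tw'(t)/w(t)\le1/2$. This gives \eqref{ratio}.
\end{proof}

\section{Hankel forms and Pad\'e approximants}

Let $s=(s_k)_{k\ge0}$ be a real sequence, and let $L_s$ be the linear functional on polynomials with $L_s(t^k)=s_k$. We write $\mathcal P_N$ for the space of real polynomials of degree less than $N$, and
\[
\Delta_N^j(s)=\det\,(s_{i+l+j})_{0\le i,l<N}.
\]
The sequence is called \emph{normal} if $\Delta^j_N(s)\ne0$ for all $N\ge1$ and $j\ge0$.

The Pad\'e approximant $[M/N]$ of a formal power series $\Phi$ is the unique rational function $P/Q$ with $\deg P\le M$, $\deg Q\le N$, $Q\not\equiv0$ and $Q\Phi-P=O(g^{M+N+1})$. For fixed $j\ge0$, put
\[
M_N(g)=(s_{i+l+j}+g\,s_{i+l+j+1})_{0\le i,l<N},\qquad v=(s_j,\dots,s_{j+N-1})^T,
\]
\[
Q_N(g)=\det M_N(g),\qquad P_N(g)=v^T\adj(M_N(g))\,v .
\]
Thus $M_N(g)$ is the matrix of the quadratic form $p\mapsto L_s(t^j(1+gt)p^2)$ on $\mathcal P_N$. If $Q_N\not\equiv0$, then the approximants of $\Phi=\Phi(0)+\sum(-1)^ks_kg^{k+1}$ are given by Nuttall's formula
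\begin{equation}\label{nuttall}
[N+j/N](g)=\Phi(0)+\sum_{k<j}(-1)^ks_kg^{k+1}+(-1)^jg^{j+1}\frac{P_N(g)}{Q_N(g)};
\end{equation}
see \cite[Ch.~1]{BG}. No further hypothesis is needed here, since the order condition amounts to polynomial identities in the $s_k$.

\begin{lemma}\label{common}
If $g>0$ and $P_N(g)=Q_N(g)=0$, then $\Delta_N^j(s)=\Delta_N^{j+1}(s)=0$.
\end{lemma}

\begin{proof}
The kernel of $M_N(g)$ contains a vector $p\neq0$ with $v^Tp=0$. This is clear if the kernel has dimension at least two. If it is spanned by one vector $p$, then $\adj M_N(g)$ is a non-zero multiple of $pp^T$, and we use $P_N(g)=0$. Regarded as an element of $\mathcal P_N$, this vector satisfies $L_s(t^jp)=0$ and $L_s(t^{j+i}(1+gt)p)=0$ for $0\le i<N$. By induction, $L_s(t^{j+i}p)=0$ for $0\le i\le N$. So $p$ lies in the kernels of both Hankel matrices.
\end{proof}

\begin{definition}
The sequence $s$ is called \emph{regular} with \emph{sum} $f$ if $f$ is holomorphic in a region $|z|>R_0$, $-\delta<\arg z<2\pi+\delta$ with $\delta>0$, and has the Gevrey expansion $\sum s_kz^{-k-1}$ there.
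\end{definition}

Linear combinations of regular sequences are regular, and $(s_{k+1})_{k\ge0}$ is regular with sum $zf(z)-s_0$. By Theorem \ref{gevrey}, the coefficient sequence of a quartic oscillator is regular with sum $E(0)-E(e^{i\pi}/z)$. Continuations of $f$ to $\C_+$ always start from the branch $0<\arg z<\pi$.

\begin{lemma}\label{bound}
If $s$ is regular, then there are $c>0$ and $R\ge1$ such that all polynomials $p$ satisfy
\[
|L_s(p)|\le C\Bigl(\max_{|z|\le R}|p(z)|+\int_0^\infty|p(t)|\,e^{-ct}\,dt\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $R>\max(R_0,1)$. For $t\ge R$ and all $n$, the jump $f(te^{2\pi i})-f(t)$ is bounded by $C^{n+1}n!\,t^{-n-1}$. It is therefore $O(e^{-ct})$ for some $c>0$. Apply Cauchy's theorem to $pf$ on the region $R\le|z|\le r$, $0\le\arg z\le2\pi$. The integral over the outer circle tends to $2\pi iL_s(p)$ as $r\to\infty$, and the other parts of the boundary give the two terms of the estimate.
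\end{proof}

The next result belongs to the circle of ideas in \cite{KL}. We prove it directly.

\begin{proposition}\label{finite}
Let $s$ be regular with sum $f$. Assume that the matrices $(s_{i+l})_{0\le i,l<N}$ are invertible for all large $N$, and that the number of their negative eigenvalues is bounded. Then $f$ has a meromorphic continuation to $\C_+$.
\end{proposition}

\begin{proof}
The number of negative eigenvalues is non-decreasing in $N$, so it is eventually constant. Hence there is $m\ge1$ such that the Schur complements $h_n=\Delta^0_{n+1}(s)/\Delta^0_n(s)$ are positive for $n\ge m$. For these $n$, there is a unique monic polynomial $p_n$ of degree $n$ with $L_s(p_n\mathcal P_n)=0$, and $L_s(t^np_n)=h_n$. The usual argument gives
\[
p_{n+1}=(t-\alpha_n)p_n-\beta_np_{n-1}\qquad(n>m)
\]
with real $\alpha_n$ and $\beta_n=h_n/h_{n-1}>0$.

Let $q_n$ be the polynomial part of $p_nf$ at infinity, and let $r_n=p_nf-q_n$. Then $z^{n+1}r_n$ has a Gevrey expansion with constant term $h_n$. The $r_n$ satisfy the same recurrence as the $p_n$, because the difference of the two sides is a polynomial which vanishes at infinity. The quotients $T_n=r_n/r_{n-1}$ thus have Gevrey expansions, and
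\[
T_n(z)=\frac{\beta_n}{z-\alpha_n-T_{n+1}(z)}\qquad(n>m).
\]
So the expansion $\sum\tau_kz^{-k-1}$ of $T=T_{m+1}$ is that of a Jacobi continued fraction with positive $\beta_n$. Consequently the $\tau_k$ are the moments of a positive measure $\tau$ on $\R$; see \cite[Ch.~1, 2]{A}.

We have $|\tau_k|\le C^{k+1}k!$, and by the Cauchy--Schwarz inequality the absolute moments obey a bound of the same type. For $\hat\tau(z)=\int(z-t)^{-1}d\tau(t)$ and $\im z\ge1$, we obtain
\[
\Bigl|\hat\tau(z)-\sum_{k<n}\tau_kz^{-k-1}\Bigr|\le|z|^{-n}\int|t|^n\,d\tau(t)\le C^{n+1}n!\,|z|^{-n}.
\]
Optimizing in $n$ gives $|T(z)-\hat\tau(z)|\le Ce^{-|z|/C}$ in some half-plane $\im z\ge R_1$. A holomorphic function with this decay in a half-plane is zero. Hence
\[
(p_{m+1}-\hat\tau p_m)\,f=q_{m+1}-\hat\tau q_m
\]
there. The function $p_{m+1}-\hat\tau p_m$ is holomorphic on $\C_+$ and grows like $z^{m+1}$ along the imaginary axis, so it is not identically zero. Dividing by it gives the continuation.
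\end{proof}

We also need to lower the degree of a polynomial at the price of passing to a smaller weight. For $\alpha,\beta,R>0$ and real polynomials $p$, put
\[
\|p\|_\alpha^2=\int_0^\infty p(t)^2e^{-\alpha t}\,dt,\qquad
\|p\|_{\beta,R}=\|p\|_\beta+\max_{|z|\le R}|p(z)| .
\]

\begin{lemma}\label{compress}
Let $0<\alpha<\beta$ and $R>0$. There are $\theta\in(0,1)$, $\delta>0$ and linear maps $\Pi_N:\mathcal P_N\to\mathcal P_{\lceil\theta N\rceil}$ such that for all $N\ge1$ and $p\in\mathcal P_N$,
\[
\|p\|_{\beta,R}\le Ce^{C\sqrt N}\|p\|_\alpha,\qquad
\|p-\Pi_Np\|_{\beta,R}\le Ce^{-\delta N}\|p\|_\alpha .
\]
\end{lemma}

\begin{proof}
The Laguerre polynomials $\ell_n(z)=\sum_i\binom ni(-z)^i/i!$ are orthonormal for $e^{-t}dt$ on $[0,\infty)$, and $|\ell_n(z)|\le e^{2\sqrt{n|z|}}$. Hence $\|\ell_m(\beta\,\cdot)\|_{\beta,R}\le Ce^{C\sqrt N}$ for $m<N$. With $r=\alpha/\beta$, their multiplication formula reads
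\[
\ell_n(\alpha t)=\sum_{m=0}^n\binom nm r^m(1-r)^{n-m}\,\ell_m(\beta t).
\]
Fix $\theta\in(r,1)$. For $n<N$, define $\Pi_N\ell_n(\alpha\,\cdot)$ by omitting the terms with $m\ge\theta N$. The binomial weights add up to $1$, and by Hoeffding's inequality the omitted ones add up to at most $e^{-2(\theta-r)^2N}$. If $p=\sum_{n<N}c_n\ell_n(\alpha\,\cdot)$, then $\sum|c_n|\le\sqrt{\alpha N}\,\|p\|_\alpha$. Both estimates follow, with $\delta=(\theta-r)^2$.
\end{proof}

\section{Non-convex potentials}

In this section we produce oscillators with $a_2<0$. The mechanism is that a fast mode lowers the spring constant of a slow mode, which is possible as soon as the Hessian of $V$ has a negative direction somewhere.

\begin{theorem}\label{nonconvex}
Let $V$ be a positive quartic form on $\R^d$ which is not convex. Then there are positive definite matrices $A,B$ such that the coefficient sequence $a$ of \eqref{H} is normal and satisfies $a_2<0$. In particular, $E$ has no meromorphic continuation to $\C_+$.
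\end{theorem}

\begin{proof}
Choose $u_1,u_2\in\R^d$ with $\gamma:=\partial_{u_1}^2V(u_2)<0$. These vectors are linearly independent, since $\partial_u^2V(u)=12V(u)\ge0$. Complete them to a basis $u_1,\dots,u_d$, and consider $H_0+gW$ with
\[
H_0=(-\partial_1^2+x_1^2)+\Omega\sum_{i\ge2}(-\partial_i^2+x_i^2),\qquad
W(x)=V\Bigl(\varepsilon x_1u_1+x_2u_2+\varepsilon^2\sum_{i\ge3}x_iu_i\Bigr).
\]
For $\varepsilon,\Omega>0$, a linear substitution brings this operator into the form \eqref{H} with the given $V$.

The normalized ground state $\psi_0$ of $H_0$ does not depend on $\Omega$. If $S$ is the reduced resolvent of $H_0$ at its lowest eigenvalue, then third order perturbation theory gives
\[
a_2=\bigl\langle SW\psi_0,\ (W-\langle\psi_0,W\psi_0\rangle)\,SW\psi_0\bigr\rangle .
\]
The vector $W\psi_0$ is a finite sum of Hermite functions. As $\Omega\to\infty$, the operator $S$ tends to zero on those which are excited in one of the variables $x_2,\dots,x_d$. Therefore $a_2$ tends to the third order coefficient of $-\partial_1^2+x_1^2+g\overline W(x_1)$. Here $\overline W$ is the average of $W$ over independent centered Gaussian variables $x_2,\dots,x_d$ of variance $1/2$. By parity,
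\[
\overline W(x_1)=w_0+w_2x_1^2+w_4x_1^4,\qquad
w_2=\tfrac14\gamma\varepsilon^2+O(\varepsilon^4),\quad w_4=\varepsilon^4V(u_1).
\]
The third order coefficient is a homogeneous cubic polynomial in $(w_2,w_4)$. For $w_4=0$ it is the coefficient $w_2^3/16$ of $g^3$ in $\sqrt{1+w_2g}$. So it equals $(\gamma/4)^3\varepsilon^6/16+O(\varepsilon^8)$, which is negative for small $\varepsilon$. We may thus fix $\Omega$ such that $a_2<0$ for all $\varepsilon$ in some open interval $I\subset(0,\infty)$.

For this $\Omega$, all $a_k$ are polynomials in $\varepsilon$. At $\varepsilon=0$ we have $W=V(u_2)x_2^4$ and $a_k=\Omega\,(V(u_2)/\Omega)^{k+1}b_k$. These are the moments of a positive density on $(0,\infty)$, so all $\Delta_N^j(a)$ are positive at $\varepsilon=0$. Each of them therefore has only finitely many zeros, and $a$ is normal for all but countably many $\varepsilon\in I$. The last assertion follows from Lemma \ref{pick}.
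\end{proof}

\begin{example}\label{example}
Let $V=x_1^4-x_1^2x_2^2+x_2^4$. We may take the standard basis for $u_1,u_2$, so that $A$ and $B$ are diagonal. Here $w_2=-\varepsilon^2/2$ and $w_4=\varepsilon^4$. Up to the term $w_0g$, the energy of the limiting oscillator is $(1+w_2g)^{1/2}E_*\bigl(w_4g(1+w_2g)^{-3/2}\bigr)$. By \eqref{BW},
\[
\lim_{\Omega\to\infty}a_2=w_4^3\Bigl(\frac{u^3}{16}+\frac{3u^2}{4}+\frac{105u}{32}+\frac{333}{64}\Bigr),\qquad u=\frac{w_2}{w_4}.
\]
For $\varepsilon^2=1/10$ we have $u=-5$, and the bracket equals $-17/64$.
\end{example}

\section{Divergence on the positive axis}

We now fix a quartic oscillator $H$ on $\R^d$ whose coefficient sequence $a$ is normal, and whose energy $E$ has no meromorphic continuation to $\C_+$. For $\lambda,\kappa>0$, we consider the quartic oscillator
\begin{equation}\label{sum}
H_{\lambda,\kappa}(g)=H(g)+\lambda\,\bigl(-\partial_y^2+y^2+\kappa g\,y^4\bigr)
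\end{equation}
on $\R^{d+1}$. Its energy is $E(g)+\lambda E_*(\kappa g)$, and its coefficient sequence $s$ satisfies
\begin{equation}\label{sk}
s_k=a_k+\lambda\kappa^{k+1}b_k,\qquad
L_s(p)=L_a(p)+\lambda\int_0^\infty p(t)\,\rho(t/\kappa)\,dt .
\end{equation}
Let $c$ and $R$ be the constants of Lemma \ref{bound} for the sequence $a$, and put
\[
\Lambda=\{(\lambda,\kappa):\ \lambda>0,\ \kappa>2/(3c)\}.
\]

\begin{theorem}\label{main}
There is a dense $G_\delta$-set $G\subset\Lambda$ such that for $(\lambda,\kappa)\in G$, the Pad\'e approximants of the ground state series of $H_{\lambda,\kappa}$ satisfy
\begin{equation}\label{unbounded}
\limsup_{N\to\infty}\ \bigl|[N+j/N](g)\bigr|=\infty\qquad\text{for all } j\ge0
\end{equation}
at every rational $g>0$. For these parameters, \eqref{unbounded} holds on a dense $G_\delta$-subset of $(0,\infty)$.
\end{theorem}

A rescaling of $y$ turns the quartic term of \eqref{sum} into $g\,(V(x)+y^4)$. Together with Theorem \ref{nonconvex} and Example \ref{example}, this yields:

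\begin{corollary}\label{cor}
Let $V$ be a positive quartic form on $\R^d$ which is not convex. Then there is a quartic oscillator on $\R^{d+1}$ with quartic part $V(x)+y^4$ for which \eqref{unbounded} holds at every rational $g>0$. In particular, such oscillators exist in all dimensions from three on, and there is one of the form \eqref{three}.
\end{corollary}

The proof of Theorem \ref{main} needs two lemmas. The first one shows that numerator and denominator in \eqref{nuttall} rarely vanish together.

\begin{lemma}\label{coprime}
For $N\ge1$ and $j\ge0$, the polynomials $\Delta_N^j(s)$ and $\Delta_N^{j+1}(s)$ in $(\lambda,\kappa)$ have only finitely many common zeros in $\C^2$.
\end{lemma}

\begin{proof}
Otherwise both vanish on an irreducible algebraic curve. This curve is not a line $\kappa=\mathrm{const}$. Indeed, for $\kappa=0$ we have $s=a$, and for $\kappa\neq0$ the coefficient of $\lambda^N$ in $\Delta^j_N(s)$ is a power of $\kappa$ times $\Delta_N^j(b)>0$. Hence there is a sequence of common zeros $(\lambda,\kappa)$ with real $\kappa\to+\infty$. Along this sequence $\xi:=\lambda\kappa$ is non-zero, because $a$ is normal. Passing to a subsequence, we may assume that $-\log|\xi|/\log\kappa$ tends to some $r\in[-\infty,\infty]$. Then $|\xi\kappa^k|\to0$ for $k<r$, and $|\xi\kappa^k|\to\infty$ for $k>r$.

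Choose $m\in\{j,j+1\}$ such that $r\ne2i+m$ for all integers $i$. We call an index $0\le i<N$ low if $2i+m<r$, and high otherwise. Put $d_i=1$ for low $i$, and $d_i=(\xi\kappa^m)^{1/2}\kappa^i$ for high $i$, with the same square root for all $i$. Consider the matrix with the entries
\[
\frac{s_{i+l+m}}{d_id_l}=\frac{a_{i+l+m}+\xi\kappa^{i+l+m}\,b_{i+l+m}}{d_id_l}\qquad(0\le i,l<N).
\]
An entry tends to $a_{i+l+m}$ if $i$ and $l$ are low, and to $b_{i+l+m}$ if both are high. If $i$ is low and $l$ is high, it tends to $0$, since $|d_l|\to\infty$ and $|\xi\kappa^{i+l+m}/d_l|=|\xi\kappa^{2i+m}|^{1/2}\to0$.

The limit is thus block diagonal. Its first block is invertible because $a$ is normal, and its second block is positive definite; either block may be empty. Hence $\Delta_N^m(s)\ne0$ far out in the sequence, a contradiction.
\end{proof}

For the second lemma we fix $g>0$ and $j\ge0$, and put
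\[
q(t)=t^j(1+gt),\qquad \mathcal B_{\lambda,\kappa}(p)=L_s(qp^2).
\]
Let $\nu_N(\lambda,\kappa)$ be the number of negative eigenvalues of $M_N(g)$. This is the largest dimension of a subspace of $\mathcal P_N$ on which $\mathcal B_{\lambda,\kappa}$ is negative definite.

\begin{lemma}\label{index}
Let $(\lambda,\kappa)\in\Lambda$. Every neighborhood of this point contains a non-empty open set of points $(\lambda',\kappa')$ with the following property: there is $\theta\in(0,1)$ such that
\[
\nu_N(\lambda',\kappa')\le\nu_{\lceil\theta N\rceil}(\lambda,\kappa)\qquad\text{for all large }N.
\]
\end{lemma}

\begin{proof}
Let $\eta>0$ be small, and let $\lambda+2\eta<\lambda'<\lambda+3\eta$. By \eqref{ratio}, all $\kappa'>\kappa$ which are close enough to $\kappa$ satisfy $\lambda\rho(t/\kappa)\le(\lambda+\eta)\rho(t/\kappa')$ for every $t>0$. These conditions describe our open set. Fix a point $(\lambda',\kappa')$ in it, and choose $\alpha,\beta$ with
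\[
\frac{2}{3\kappa'}<\alpha<\beta<\frac2{3\kappa}.
\]
Note that $\beta<c$.

By \eqref{sk}, all real polynomials $p$ satisfy
\[
\mathcal B_{\lambda',\kappa'}(p)-\mathcal B_{\lambda,\kappa}(p)\ge\eta\int_0^\infty q(t)\,p(t)^2\rho(t/\kappa')\,dt .
\]
By Corollary \ref{density}, $q(t)\rho(t/\kappa')$ is bounded below on $[1,\infty)$ by a positive multiple of $e^{-\alpha t}$. We write $p^+(t)=p(t+1)$ and obtain, with some $\eta'>0$,
\begin{equation}\label{gain}
\mathcal B_{\lambda',\kappa'}(p)-\mathcal B_{\lambda,\kappa}(p)\ge\eta'\,\|p^+\|_\alpha^2 .
\end{equation}

On the other hand, $q(t)\rho(t/\kappa)$ and $q(t)e^{-ct}$ are integrable on $[0,1]$ and are $O(e^{-\beta t})$ on $[1,\infty)$. Lemma \ref{bound} and the Cauchy--Schwarz inequality give, for the sequence $s$ belonging to $(\lambda,\kappa)$,
\begin{equation}\label{cont}
|L_s(qp_1p_2)|\le C\,\|p_1^+\|_{\beta,R+1}\,\|p_2^+\|_{\beta,R+1}.
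\end{equation}

Take $\theta,\delta$ and $\Pi_N$ from Lemma \ref{compress} for the data $\alpha,\beta,R+1$. For $p\in\mathcal P_N$, define $\tilde p\in\mathcal P_{\lceil\theta N\rceil}$ by $\tilde p^{\,+}=\Pi_Np^+$. Then \eqref{cont}, applied to $p-\tilde p$ and $p+\tilde p$, shows that
\[
|\mathcal B_{\lambda,\kappa}(p)-\mathcal B_{\lambda,\kappa}(\tilde p)|\le Ce^{-\delta N+C\sqrt N}\,\|p^+\|_\alpha^2 .
\]
For large $N$, the right-hand side is at most $\eta'\|p^+\|_\alpha^2$. In view of \eqref{gain}, we then have
\[
\mathcal B_{\lambda,\kappa}(\tilde p)\le\mathcal B_{\lambda',\kappa'}(p)\qquad(p\in\mathcal P_N).
\]
If $\mathcal B_{\lambda',\kappa'}$ is negative definite on a subspace of $\mathcal P_N$, then the linear map $p\mapsto\tilde p$ is injective on this subspace, and $\mathcal B_{\lambda,\kappa}$ is negative definite on its image. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
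Fix $g>0$, $j\ge0$ and an integer $n\ge1$. We regard $P_N(g)$ and $Q_N(g)$ as polynomials in $(\lambda,\kappa)$. The second one is not the zero polynomial, as its coefficient of $\lambda^N$ is the determinant of a positive definite matrix. We claim that the open set
\[
G(g,j,n)=\bigcup_{N\ge n}\bigl\{(\lambda,\kappa)\in\Lambda:\ Q_N(g)\ne0,\ |P_N(g)|>n\,|Q_N(g)|\bigr\}
\]
is dense in $\Lambda$.

Suppose that it misses an open disc $D\subset\Lambda$. By continuity, $|P_N(g)|\le n|Q_N(g)|$ on all of $D$ for $N\ge n$. Every zero of $Q_N(g)$ in $D$ is then a zero of $P_N(g)$. By Lemmas \ref{common} and \ref{coprime}, the set $Z_N$ of these zeros is finite. The symmetric matrix $M_N(g)$ is invertible on the connected set $D\setminus Z_N$, so $\nu_N$ is constant there.

The union $Z=\bigcup_{N\ge n}Z_N$ is countable. Choose $(\lambda,\kappa)\in D\setminus Z$, and then $(\lambda',\kappa')\in D\setminus Z$ as in Lemma \ref{index}. For all large $N$ we get
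\[
\nu_N(\lambda,\kappa)=\nu_N(\lambda',\kappa')\le\nu_{\lceil\theta N\rceil}(\lambda,\kappa).
\]
Since $\lceil\theta N\rceil<N$ for large $N$, induction shows that $\nu_N(\lambda,\kappa)$ is bounded.

At the point $(\lambda,\kappa)$, let $f$ be the sum of the regular sequence $s$. The sequence $(s_{k+j}+gs_{k+j+1})_{k\ge0}$ is regular as well, and its sum differs from $q(z)f(z)$ by a polynomial. Its Hankel matrices are the $M_N(g)$. They are invertible for $N\ge n$ and have a bounded number of negative eigenvalues. By Proposition \ref{finite}, the function
\[
f(z)=E(0)+\lambda-E(-1/z)-\lambda E_*(-\kappa/z)
\]
has a meromorphic continuation to $\C_+$. As $E_*$ is holomorphic on $\C_+$, the same follows for $E$. This contradicts our assumption on $H$, and the claim is proved.

By Baire's theorem, the intersection $G$ of the sets $G(g,j,n)$ over all rational $g>0$, all $j\ge0$ and all $n\ge1$ is a dense $G_\delta$-set. For parameters in $G$, formula \eqref{nuttall} gives \eqref{unbounded} at all rational $g>0$. Finally, the modulus of each approximant is a continuous function of $g$ with values in $[0,\infty]$. So the set of all $g>0$ with \eqref{unbounded} is a $G_\delta$-set, and it contains the positive rationals.
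\end{proof}

\begin{remark}
By Theorem \ref{gevrey} and Watson's theorem, the series of $H_{\lambda,\kappa}$ is Borel summable for small $g>0$, and it determines the energy \cite{GGS}. The divergence in Theorem \ref{main} is therefore a defect of the Pad\'e method itself.

The sets of parameters and couplings in Theorem \ref{main} are large in the sense of category. We make no claim about their Lebesgue measure, and the theorem does not exclude convergence in capacity or along subsequences. Our proof also uses the uncoupled variable $y$ in \eqref{sum}. For $d=2$, Theorem \ref{nonconvex} rules out analyticity in the cut plane, but we do not know whether the approximants can diverge at a positive coupling. We expect that they can.
\end{remark}

\end{document}
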